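\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\setlist[enumerate]{leftmargin=*}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\mm}{\mathrm{m}}
\newcommand{\chr}{\mathbf{1}}
\newcommand{\opL}{\mathcal{L}}
\newcommand{\opH}{\mathcal{H}}
\newcommand{\Kern}{\mathcal{K}}
\newcommand{\cls}{\mathcal{D}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[A short proof for Grushin operators in the plane]{A short proof of the optimal multiplier theorem for Grushin operators in the plane}
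\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dall'Ara and Martini proved that the Grushin operators $-\partial_x^2-V(x)\partial_y^2$ satisfy a Mihlin--H\"ormander theorem with the optimal $L^2$ Sobolev condition of order $s>1$, when $V$ is a doubling single-well potential with a scale-invariant H\"older bound on $V'$. We give a short proof, which uses no eigenvalue gaps, no Bohr--Sommerfeld formula, no analysis at turning points and no decay of matrix coefficients. The main observation is that the relevant eigenfunctions, although they belong to different Schr\"odinger operators, are orthogonal in $L^2(V\,dx)$, so the key estimate follows from Bessel's inequality. Since $V$ is never differentiated, the theorem extends to all continuous, unbounded, doubling single-well potentials.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the results}
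This note concerns spectral multipliers of the Grushin operators
\begin{equation}\label{eq:grushin}
\opL=-\partial_x^2-V(x)\partial_y^2
\end{equation}
on $\RR^2$. For $\kappa>1$, let $\cls(\kappa)$ be the class of continuous unbounded functions $V:\RR\to[0,\infty)$ that are nonincreasing on $(-\infty,0]$, nondecreasing on $[0,\infty)$, and satisfy
\begin{equation}\label{eq:doubling}
V(\pm 2x)\le\kappa V(x)\qquad\text{for all }x\in\RR.
\end{equation}
For such $V$, the operator $\opL$ is essentially self-adjoint on $C_c^\infty(\RR^2)$ \cite[Proposition 3.1]{DM1}. Denoting by $L^2_s$ the $L^2$ Sobolev space of order $s$ on $\RR$, we prove the following.

\begin{thm}\label{thm:main}
Let $V\in\cls(\kappa)$ and $s>1$, and let $\mm:\RR\to\CC$ be a Borel function.
\begin{enumerate}[label=(\roman*)]
\item\label{en:l1} If $\supp\mm\subseteq[-1,1]$, then
\[
\sup_{t>0}\|\mm(t\opL)\|_{L^1\to L^1}\lesssim_s\|\mm\|_{L^2_s}.
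\]
\item\label{en:mh} If $0\neq\eta\in C_c^\infty((0,\infty))$ and $1<p<\infty$, then
\begin{align*}
\|\mm(\opL)\|_{L^1\to L^{1,\infty}}&\lesssim_{s,\eta}\sup_{t>0}\|\mm(t\cdot)\eta\|_{L^2_s},\\
\|\mm(\opL)\|_{L^p\to L^p}&\lesssim_{s,\eta,p}\sup_{t>0}\|\mm(t\cdot)\eta\|_{L^2_s}.
\end{align*}
\end{enumerate}
\end{thm}

The function $(1-\lambda)_+^\alpha$ is locally in $L^2_s$ for $s<\alpha+1/2$, so part \ref{en:l1} applies to Bochner--Riesz means.

\begin{cor}
If $V\in\cls(\kappa)$ and $\alpha>1/2$, then $\sup_{t>0}\|(1-t\opL)_+^\alpha\|_{L^1\to L^1}<\infty$.
\end{cor}

These results are due to Dall'Ara and Martini \cite[Theorem 1.1 and Corollary 1.2]{DM2}, who also explain why the thresholds $1$ and $1/2$ are sharp. They assume that $V\ge0$ is continuous, not identically zero and $C^1$ away from $0$, and that
\begin{equation}\label{eq:DM}
V(-x)\simeq V(x)\simeq xV'(x),\qquad |V'(xe^h)-V'(x)|\lesssim|V'(x)|\,|h|^\theta
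\end{equation}
for some $\theta\in(0,1)$ and all $x\ne0$, $|h|\le1$. Integrating $xV'/V\simeq1$ shows that any such $V$ lies in some $\cls(\kappa)$, so Theorem \ref{thm:main} contains their theorem. It also covers potentials with corners or flat stretches, and potentials such as $\log(1+|x|)$.

The proof in \cite{DM2} builds on \cite{DM1}, where the theorem was obtained with an $L^\infty$ Sobolev norm. Earlier sharp results treat $V(x)=x^2$ \cite{MS,MM}, $V(x)=|x|$ \cite{CS}, and perturbations of $|x|^d$ with $1<d\le2$ \cite{DM0}. General heat kernel methods \cite{He,DOS,RS} give a threshold that grows with the degree of $V$. We know of no proof under the assumptions \eqref{eq:DM} other than that of \cite{DM1,DM2}.

\subsection{Strategy of the proof}
We keep the outline of \cite{MM,DM1,DM2}: the theorem is reduced to a Plancherel estimate for the kernel of $\mm(\opL)$ with weight $|y-y'|^\gamma$, $\gamma<1/2$, and this is proved by a dyadic decomposition in the variable dual to $y$. One is thus led to the Schr\"odinger operators
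\[
\opH_\tau=-\partial_x^2+\tau V,\qquad\tau>0,
\]
and has to bound the $L^2$ norms of $\mm(\opH_\tau)\delta_x$ and $\tau\partial_\tau\mm(\opH_\tau)\delta_x$ on average over $\tau$. These two bounds take up most of \cite{DM1,DM2}, and we prove both differently.

For the first bound, a change of variables produces a sum over eigenfunctions with a common eigenvalue $\lambda$ and different values of $\tau$. In \cite{DM2} the sum is estimated term by term, by means of pointwise bounds near the turning points and a Bohr--Sommerfeld formula with logarithmic error. We observe that all these functions solve
\[
V^{-1}(\partial_x^2+\lambda)\phi=\tau\phi,
\]
so they are orthogonal in $L^2(V\,dx)$. Bessel's inequality, together with a truncated sine wave as a test function, then bounds the whole sum at once. The orthogonality itself is classical: it is that of Sturmian functions \cite{Ro}, familiar from the Birman--Schwinger principle. The resulting estimate is a form of spectral averaging (cf.\ \cite{Simon}).

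For the second bound, \cite{DM1,DM2} estimate the absolute values of the entries of $\partial_\tau\mm(\opH_\tau)$ in the eigenfunction basis. This calls for summable off-diagonal decay of the matrix of $V$, and hence for the H\"older condition in \eqref{eq:DM}. Entrywise bounds are also used in the recent work of Han and Yang \cite{HY} on the Engel group. We instead deduce the second bound from the first by Duhamel's formula, a standard device in the theory of operator Lipschitz functions (see \cite{AP} for the work of Daletskii--Krein, Birman--Solomyak and Peller). Beyond the first bound, this step needs only the form inequality $0\le\tau V\le\opH_\tau$. It costs an arbitrarily small amount of smoothness, so we do not recover the exact Sobolev order in the intermediate estimate \cite[Theorem 4.1]{DM2}. As the condition $s>1$ is open, nothing is lost in Theorem \ref{thm:main}.

We use no result of \cite{DM2}, and none of the estimates for Schr\"odinger operators in \cite{DM1}. Besides textbook spectral theory and the self-adjointness of $\opL$, we quote only the basic properties of the control distance and general theorems on doubling spaces. They are stated in Section \ref{ss:general}.

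\subsection{Structure of the paper}
The two bounds just described are proved in Sections \ref{s:projector} and \ref{s:derivative}. Section \ref{s:plancherel} combines them into the weighted Plancherel estimate, and Section \ref{s:proof} derives Theorem \ref{thm:main}.

\subsection{Notation}
We write $A\lesssim B$ if $A\le CB$, and $A\simeq B$ if $A\lesssim B\lesssim A$. The constant $C$ may depend on $\kappa$, on parameters shown as subscripts, and, in Theorem \ref{thm:main} and Section \ref{s:proof}, on $V$. The norm of $L^2(\RR)$ is $\|\cdot\|$, and $\Kern_S$ is the integral kernel of an operator $S$. Points of the plane are $z=(x,y)$ and $z'=(x',y')$.

From now on $V\in\cls(\kappa)$. By monotonicity and \eqref{eq:doubling},
\begin{equation}\label{eq:compare}
V(x)\le\kappa^kV(x')\qquad\text{if }|x|\le2^k|x'|,\quad k=1,2,\dots
\end{equation}
In particular, $V$ is positive away from $0$ and tends to infinity at $\pm\infty$. The class $\cls(\kappa)$ is invariant under $V\mapsto aV(b\,\cdot)$ for $a>0$ and $b\ne0$.

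\section{A spectral projector bound at fixed energy}\label{s:projector}

\subsection{Summary of the results}
The operators $\opH_\tau$ share the form domain
\[
Q=\{f\in L^2_1: V^{1/2}f\in L^2\}.
\]
Each has an orthonormal basis of real $C^2$ eigenfunctions $\psi_n(\cdot;\tau)$, with simple eigenvalues $0<E_1(\tau)<E_2(\tau)<\cdots$ tending to infinity. By analytic perturbation theory \cite[Chapter VII, \S4]{Kato}, each $E_n$ is real analytic and
\begin{equation}\label{eq:HF}
E_n'(\tau)=\int_\RR V\,\psi_n(\cdot;\tau)^2>0.
\end{equation}
For a bounded Borel function $F$ and $x\in\RR$ we set
\begin{equation}\label{eq:column}
F(\opH_\tau)\delta_x=\sum_nF(E_n(\tau))\,\psi_n(x;\tau)\,\psi_n(\cdot;\tau).
\end{equation}
Its norm is understood to be infinite if the coefficients are not square-summable.

\begin{thm}\label{thm:bessel}
For all $\lambda,a>0$ and $x\in\RR$,
\[
\sum_{\substack{(n,\tau)\,:\ 0<\tau\le a\\ E_n(\tau)=\lambda}}\frac{\psi_n(x;\tau)^2}{E_n'(\tau)}\lesssim\frac{a}{(\lambda+aV(x))^{1/2}}.
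\]
\end{thm}

Multiply this inequality by $|F(\lambda)|^2/a$, integrate in $\lambda$, and substitute $\lambda=E_n(\tau)$ in the $n$th term, as \eqref{eq:HF} allows. This gives the form that we shall use.

\begin{cor}\label{cor:average}
For all $a>0$, $x\in\RR$ and bounded Borel functions $F$,
\[
\frac1a\int_0^a\|F(\opH_\tau)\delta_x\|^2\,d\tau\lesssim\int_0^\infty\frac{|F(\lambda)|^2}{(\lambda+aV(x))^{1/2}}\,d\lambda.
\]
\end{cor}

\begin{rem}
Since $\tau E_n'(\tau)\le E_n(\tau)$, Theorem \ref{thm:bessel} shows that the sum of $\psi_n(x;\tau)^2$ over the pairs with $E_n(\tau)=\lambda$ and $a/2\le\tau\le a$ is $\lesssim\lambda^{1/2}$. This is the uniform bound in \cite[Theorem 2.2]{DM2}, for which the eigenfunction estimates of that paper were developed.
\end{rem}

To deal with large $\tau$ we also need a standard bound for the spectral function
\[
\Pi(x;\tau)=\sum_{n\,:\,E_n(\tau)\le1}\psi_n(x;\tau)^2.
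\]

\begin{lem}\label{lem:large}
Let $\tau>0$ and $x\in\RR$.
\begin{enumerate}[label=(\roman*)]
\item\label{en:bottom} If $\tau V(2)>2\kappa^3$, then $E_1(\tau)>1$.
\item\label{en:decay} $\Pi(x;\tau)\lesssim\exp\bigl(-\sqrt{\tau V(1+|x|)}/(2\kappa)\bigr)$.
\end{enumerate}
\end{lem}

\subsection{Proof of the spectral projector bound}
We prove Theorem \ref{thm:bessel}. After a reflection, we may assume that $x\ge0$. Let $S$ be the set of those $\tau\in(0,a]$ for which $\lambda$ is an eigenvalue of $\opH_\tau$. For $\tau\in S$ there is exactly one $n$ with $E_n(\tau)=\lambda$, and we put $\phi_\tau=\psi_n(\cdot;\tau)/E_n'(\tau)^{1/2}$. The sum to be estimated is $\sum_{\tau\in S}\phi_\tau(x)^2$, and
\begin{equation}\label{eq:sturm}
\phi_\tau''+\lambda\phi_\tau=\tau V\phi_\tau.
\end{equation}
For $\tau,\tilde\tau\in S$, test the equation for $\phi_\tau$ against $\phi_{\tilde\tau}\in Q$, and vice versa:
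\[
\tau\int V\phi_\tau\phi_{\tilde\tau}=\int(\lambda\phi_\tau\phi_{\tilde\tau}-\phi_\tau'\phi_{\tilde\tau}')=\tilde\tau\int V\phi_\tau\phi_{\tilde\tau}.
\]
Together with \eqref{eq:HF}, this shows that $(\phi_\tau)_{\tau\in S}$ is orthonormal in $L^2(V\,dx)$.

Fix a smooth $\zeta:\RR\to[0,1]$ equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$. For a length $\ell>0$ to be chosen, define
\[
u(t)=\frac{\sin(\sqrt\lambda\,(t-x))}{\sqrt\lambda}\,\zeta\Bigl(\frac{t-x}{\ell}\Bigr),\qquad t\ge x.
\]
Since $u(x)=0$ and $u'(x)=1$, integration by parts and \eqref{eq:sturm} give
\[
\phi_\tau(x)=\int_x^\infty(\phi_\tau''u-\phi_\tau u'')=\tau\int_x^\infty\phi_\tau\,u\,V-\int_x^\infty\phi_\tau\,\frac{u''+\lambda u}{V}\,V.
\]
The last two integrals are Fourier coefficients with respect to our orthonormal system. As $\tau\le a$, Bessel's inequality yields
\begin{equation}\label{eq:bessel}
\sum_{\tau\in S}\phi_\tau(x)^2\le2a^2\int_x^\infty u^2V+2\int_x^\infty\frac{(u''+\lambda u)^2}{V}.
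\end{equation}

Set $\rho=\min\{\ell,\lambda^{-1/2}\}$ and $M=\ell\,V(x+\ell)$. The function $u$ is supported in $[x,x+\ell]$ and bounded by $\rho$, so the first integral in \eqref{eq:bessel} is at most $\rho^2M$. Next,
\[
(u''+\lambda u)(t)=\frac{2\cos(\sqrt\lambda\,(t-x))}{\ell}\,\zeta'\Bigl(\frac{t-x}{\ell}\Bigr)+\frac{\sin(\sqrt\lambda\,(t-x))}{\sqrt\lambda\,\ell^2}\,\zeta''\Bigl(\frac{t-x}{\ell}\Bigr).
\]
This function is $O(1/\ell)$, because $|\sin\theta|\le|\theta|$. It is supported in $[x+\ell/2,x+\ell]$, where $V\ge V(x+\ell)/\kappa$ by \eqref{eq:compare}. Therefore
\[
\sum_{\tau\in S}\phi_\tau(x)^2\lesssim a^2\rho^2M+M^{-1}.
\]

The product $\rho M$ increases continuously from $0$ to $\infty$ with $\ell$, so we can choose $\ell$ such that $a\rho M=1$. The right-hand side is then $2a\rho$. Finally, $\rho^2\lambda\le1$ and $\rho^2aV(x)\le a\rho M=1$, so $\rho^2\le2/(\lambda+aV(x))$. This proves Theorem \ref{thm:bessel}.\qed

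\subsection{Large values of the parameter}
We prove Lemma \ref{lem:large}. Recall the elementary inequality
\begin{equation}\label{eq:sobolev}
\|f\|_\infty^2\le\|f\|\,\|f'\|,\qquad f\in L^2_1.
\end{equation}
If $f$ lies in the span of the eigenfunctions with $E_n(\tau)\le1$, then $\|f'\|\le\|f\|$, and so $\|f\|_\infty\le\|f\|$. The choice $f=\chr_{[0,1]}(\opH_\tau)\delta_x$, for which $f(x)=\|f\|^2=\Pi(x;\tau)$, gives $\Pi\le1$.

Suppose that $E_1(\tau)\le1$. Then $\psi_1^2\le1$, so at least half of the mass of $\psi_1^2$ lies outside $(-1/4,1/4)$, where $V\ge\kappa^{-3}V(2)$. Hence $1\ge\tau\int V\psi_1^2\ge\tau V(2)/(2\kappa^3)$, which proves \ref{en:bottom}.

Since $\Pi\le1$, in proving \ref{en:decay} we may assume that $\tau V(1+|x|)>2\kappa^3$. If $|x|\le1$, then $\Pi=0$ by \ref{en:bottom}. Otherwise, put $\mu=\sqrt{\tau V(1+|x|)}/\kappa$ and $I=[x-1/2,x+1/2]$. For $t\in I$ we have $4|t|\ge1+|x|$, and so $\tau V(t)\ge\mu^2\ge2$. Thus, on $I$,
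\[
\Pi''=2\sum_{E_n\le1}\bigl((\psi_n')^2+(\tau V-E_n)\psi_n^2\bigr)\ge2(\mu^2-1)\Pi\ge\mu^2\Pi.
\]
By the maximum principle, $\Pi(t;\tau)\le\cosh(\mu(t-x))/\cosh(\mu/2)$ on $I$. In particular $\Pi(x;\tau)\le2e^{-\mu/2}$.\qed

\section{Differentiation in the parameter}\label{s:derivative}

\subsection{Summary of the results}
Here we show that Corollary \ref{cor:average} also controls the derivative in $\tau$.

\begin{prp}\label{prp:derivative}
Let $\mm$ be smooth and supported in $[1/16,1]$, and let $x\in\RR$. Then $\tau\mapsto\mm(\opH_\tau)\delta_x$ is a $C^1$ map from $(0,\infty)$ to $L^2(\RR)$ and, for all $a>0$ and $\sigma>1$,
\[
\frac1a\int_0^a\|\tau\partial_\tau\mm(\opH_\tau)\delta_x\|^2\,d\tau\lesssim_\sigma\|\mm\|_{L^2_\sigma}^2.
\]
\end{prp}

\subsection{A consequence of Duhamel's formula}

\begin{lem}\label{lem:duhamel}
Let $g\in C_c^\infty(\RR)$, written as $g(b)=\int_\RR\hat g(t)e^{itb}\,dt$. For $u\ne0$, define
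\[
g_u(b)=\int_{\{t\,:\,t/u>1\}}\hat g(t)\,e^{i(t-u)b}\,dt.
\]
Then
\begin{equation}\label{eq:gu}
\int_\RR\|g_u\|\,du\lesssim_\sigma\|g\|_{L^2_\sigma}\qquad\text{for all }\sigma>1.
\end{equation}
Moreover, let $T=T_\tau$ be a family of bounded self-adjoint operators on $L^2(\RR)$ which is $C^1$ in operator norm. Then $g(T)$ is $C^1$ in operator norm and, for all $f\in L^2(\RR)$,
\begin{equation}\label{eq:duhamel}
\|(\partial_\tau g(T))f\|\le\|\partial_\tau T\|_{L^2\to L^2}\int_\RR\|g_u(T)f\|\,du.
\end{equation}
\end{lem}

\begin{proof}
By Plancherel's theorem,
\[
\|g_u\|^2\le2\pi\int_{|t|>|u|}|\hat g(t)|^2\,dt\lesssim_\sigma(1+|u|)^{-2\sigma}\|g\|_{L^2_\sigma}^2,
\]
which gives \eqref{eq:gu}. Duhamel's formula reads
\[
\partial_\tau e^{itT}=i\int_0^te^{iuT}(\partial_\tau T)e^{i(t-u)T}\,du.
\]
Since $t\hat g(t)$ is integrable, we may differentiate $g(T)=\int\hat g(t)e^{itT}\,dt$ under the integral sign and exchange the integrals in $t$ and $u$. We obtain
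\[
\partial_\tau g(T)=i\int_\RR\sgn(u)\,e^{iuT}(\partial_\tau T)\,g_u(T)\,du.
\]
This is continuous in $\tau$, and \eqref{eq:duhamel} follows because $e^{iuT}$ is unitary.
\end{proof}

\subsection{Proof of the derivative estimate}
We apply the lemma to $T=(1+\opH_\tau)^{-1}$. A dot will stand for $\tau\partial_\tau$.

The operator $1+\opH_\tau$ is an isomorphism of $Q$ onto its dual $Q^*$, and it is affine in $\tau$. Hence $T:Q^*\to Q$ is smooth in $\tau$, with $\dot T=-T(\tau V)T$. By \eqref{eq:sobolev}, the point mass $\delta_x$ belongs to $Q^*$, and $\langle T\delta_x,\psi_n\rangle=\psi_n(x)/(1+E_n)$, in agreement with \eqref{eq:column}. For $f\in Q^*$ define $\nu(f)\ge0$ by
\[
\nu(f)^2=\langle f,Tf\rangle=\|Tf\|^2+\|(Tf)'\|^2+\tau\|V^{1/2}Tf\|^2.
\]
Clearly $\nu(h)\le\|h\|$ for $h\in L^2$. Also $\nu(\delta_x)^2=(T\delta_x)(x)\le\nu(\delta_x)$ by \eqref{eq:sobolev}, so $\nu(\delta_x)\le1$. Since
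\[
|\langle\dot Tf,h\rangle|=\tau\,|\langle V^{1/2}Tf,V^{1/2}Th\rangle|\le\nu(f)\,\nu(h),
\]
we conclude that
\[
\|\dot T\|_{L^2\to L^2}\le1,\qquad\|T\delta_x\|\le1,\qquad\|\dot T\delta_x\|\le1.
\]
Consequently the vector $w=(1-T)T\delta_x\in L^2$ is smooth in $\tau$, and $\|\dot w\|\le2$. Furthermore, for every bounded Borel function $G$, Corollary \ref{cor:average} and the substitution $b=1/(1+\lambda)$ give
\begin{equation}\label{eq:w}
\frac1a\int_0^a\|G(T)w\|^2\,d\tau\lesssim\int_0^\infty\Bigl|G\Bigl(\frac1{1+\lambda}\Bigr)\Bigr|^2\frac{\lambda^{3/2}}{(1+\lambda)^4}\,d\lambda\le\int_0^1|G(b)|^2\,db.
\end{equation}

Now let $g(b)=\mm(b^{-1}-1)/(b(1-b))$ for $0<b<1$, and $g=0$ elsewhere. This function is smooth and supported in $[1/2,16/17]$, and $\|g\|_{L^2_\sigma}\lesssim_\sigma\|\mm\|_{L^2_\sigma}$. By construction $\mm(\opH_\tau)\delta_x=g(T)w$. Lemma \ref{lem:duhamel} shows that this vector is $C^1$ in $\tau$, and that
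\[
\|\tau\partial_\tau\mm(\opH_\tau)\delta_x\|\le2\|g\|_\infty+\int_\RR\|g_u(T)w\|\,du.
\]
Take the norm in $L^2((0,a),d\tau/a)$. By Minkowski's inequality and \eqref{eq:w}, the result is
\[
\lesssim\|g\|_\infty+\int_\RR\|g_u\|\,du\lesssim_\sigma\|g\|_{L^2_\sigma},
\]
where the last step uses Sobolev's embedding and \eqref{eq:gu}. This proves Proposition \ref{prp:derivative}.\qed

\section{The weighted Plancherel estimate}\label{s:plancherel}

By essential self-adjointness, the Fourier transform in $y$ identifies $\opL$ with the direct integral of the operators $\opH_{\xi^2}$, $\xi\ne0$. Thus, for a bounded Borel function $F$,
\begin{gather}
\Kern_{F(\opL)}((\cdot,y),z')=\frac1{2\pi}\int_\RR e^{i\xi(y-y')}F(\opH_{\xi^2})\delta_{x'}\,d\xi,\label{eq:kernel}\\
\int_{\RR^2}|\Kern_{F(\opL)}(z,z')|^2\,dz=\frac1{2\pi}\int_\RR\sum_n|F(E_n(\xi^2))|^2\,\psi_n(x';\xi^2)^2\,d\xi.\label{eq:plancherel}
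\end{gather}
These formulas hold, the first in the $L^2$ sense, whenever the right-hand side of \eqref{eq:plancherel} is bounded in $x'$. By Lemma \ref{lem:large}\ref{en:decay}, this is the case if $\supp F\subseteq[0,1]$.

\begin{thm}\label{thm:plancherel}
Let $r>0$ and $z'\in\RR^2$, and set $v=V(r+|x'|)^{1/2}$. Then
\begin{equation}\label{eq:unweighted}
r^2v\int_{\RR^2}|\Kern_{\chr_{[0,1]}(r^2\opL)}(z,z')|^2\,dz\lesssim1.
\end{equation}
If moreover $0<\gamma<1/2$, $\sigma>1$, and $\mm$ is smooth and supported in $[1/16,1]$, then
\begin{equation}\label{eq:weighted}
\biggl(r^2v\int_{\RR^2}\Bigl|\frac{y-y'}{rv}\Bigr|^{2\gamma}|\Kern_{\mm(r^2\opL)}(z,z')|^2\,dz\biggr)^{1/2}\lesssim_{\gamma,\sigma}\|\mm\|^{1-\gamma}\,\|\mm\|_{L^2_\sigma}^{\gamma}.
\end{equation}
\end{thm}

\begin{proof}
The substitution $(x,y)=(r\tilde x,y'+rv\tilde y)$ has Jacobian $r^2v$, and turns $r^2\opL$ into the Grushin operator with coefficient $v^{-2}V(r\,\cdot)\in\cls(\kappa)$. We may therefore assume that
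\[
r=1,\qquad y'=0,\qquad V(1+|x'|)=1.
\]
Then $\Pi(x';\xi^2)\lesssim e^{-|\xi|/(2\kappa)}$ by Lemma \ref{lem:large}\ref{en:decay}, and \eqref{eq:unweighted} follows from \eqref{eq:plancherel}.

To prove \eqref{eq:weighted}, put $f(\tau)=\mm(\opH_\tau)\delta_{x'}$. Choose a smooth $\chi$ supported in $\{1/2\le|\xi|\le2\}$ with $\sum_{j\in\mathbb Z}\chi(2^{-j}\xi)=1$ for $\xi\ne0$. By \eqref{eq:kernel}, $\Kern_{\mm(\opL)}(\cdot,z')=\sum_jK_j$ in $L^2(\RR^2)$, where
\[
K_j(\cdot,y)=\frac1{2\pi}\int_\RR e^{i\xi y}\chi(2^{-j}\xi)f(\xi^2)\,d\xi.
\]
Plancherel's theorem, the substitution $\tau=\xi^2$ and Corollary \ref{cor:average} give
\[
\|K_j\|_{L^2(\RR^2)}^2\lesssim2^{-j}\int_0^{4^{j+1}}\|f(\tau)\|^2\,d\tau\lesssim\frac{2^j}{(1+4^jV(x'))^{1/2}}\,\|\mm\|^2.
\]
If $|x'|\ge1$, then $V(x')\ge1/\kappa$. If $|x'|<1$, then $V(2)\ge1$, and Lemma \ref{lem:large}\ref{en:bottom} shows that $K_j=0$ unless $2^j\lesssim1$. In either case,
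\begin{equation}\label{eq:order0}
\|K_j\|_{L^2(\RR^2)}^2\lesssim\min\{2^j,1\}\,\|\mm\|^2.
\end{equation}
Multiplication by $y$ corresponds to differentiation in $\xi$. So Corollary \ref{cor:average} and Proposition \ref{prp:derivative} give
\begin{equation}\label{eq:order1}
\|yK_j\|_{L^2(\RR^2)}^2\lesssim2^{-3j}\int_0^{4^{j+1}}\bigl(\|f(\tau)\|^2+\|\tau\partial_\tau f(\tau)\|^2\bigr)\,d\tau\lesssim_\sigma2^{-j}\|\mm\|_{L^2_\sigma}^2.
\end{equation}
By H\"older's inequality, \eqref{eq:order0} and \eqref{eq:order1},
\begin{align*}
\||y|^\gamma K_j\|_{L^2(\RR^2)}&\le\|K_j\|_{L^2(\RR^2)}^{1-\gamma}\|yK_j\|_{L^2(\RR^2)}^\gamma\\
&\lesssim_\sigma\min\{2^{j(1/2-\gamma)},2^{-j\gamma/2}\}\,\|\mm\|^{1-\gamma}\|\mm\|_{L^2_\sigma}^\gamma.
\end{align*}
Since $0<\gamma<1/2$, we can sum over $j\in\mathbb Z$.
\end{proof}

\section{Proof of the multiplier theorem}\label{s:proof}

The passage from Theorem \ref{thm:plancherel} to Theorem \ref{thm:main} is of a standard kind (cf.\ \cite[Section 4]{DM1}). We give it in full.

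\subsection{General facts}\label{ss:general}
We use the following published results.
\begin{enumerate}[label=(\Alph*)]
\item\label{en:geometry} \emph{Geometry} \cite[Propositions 3.2 and 3.3]{DM1}. Suppose that $V\ge0$ is continuous and nonzero, and that $V(-x)\simeq V(x)\le V(Rx)\lesssim R^DV(x)$ for some $D>0$ and all $x\in\RR$, $R\ge1$. Then $\cos(t\sqrt\opL)$ propagates supports with speed at most $1$ for the control distance of $\opL$, which satisfies
\[
\dist(z,z')\simeq|x-x'|+\min\Bigl\{\frac{|y-y'|}{\max\{V(x),V(x')\}^{1/2}},\,U(|y-y'|)\Bigr\}.
\]
Here $U(t)$ is the Lebesgue measure of $\{x:|x|V(x)^{1/2}\le t\}$. The balls have measure $|B(z',r)|\simeq r^2\max\{V(r),V(x')\}^{1/2}$.

\item\label{en:heat} \emph{Heat kernel bounds} \cite[Theorem 4 and the remarks following Theorem 5]{Sikora}. Let $\opL$ be a nonnegative self-adjoint operator on a doubling metric measure space, with finite propagation speed as in \ref{en:geometry}. If
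\begin{equation}\label{eq:diagonal}
\int|\Kern_{e^{-r^2\opL}}(z,z')|^2\,dz\lesssim|B(z',r)|^{-1}
\end{equation}
for all $z'$ and $r>0$, then Gaussian bounds hold. In particular, for every $N>0$,
\begin{equation}\label{eq:offdiagonal}
|\Kern_{e^{-r^2\opL}}(z,z')|\lesssim_N|B(z',r)|^{-1}(1+\dist(z,z')/r)^{-N}.
\end{equation}

\item\label{en:abstract} \emph{Abstract multiplier theory} (\cite[Theorem 2.1 and eq.\ (2.3)]{DM1}, based on \cite{He,DOS} and \cite[Theorem 6.1]{Ma}). Let $\opL$ be a nonnegative self-adjoint operator on a doubling metric measure space, satisfying \eqref{eq:offdiagonal}. Then there is $N_0>0$ such that
\begin{equation}\label{eq:crude}
\sup_{r>0}\esssup_{z'}\int|\Kern_{\mm(r^2\opL)}(z,z')|\,(1+\dist(z,z')/r)^N\,dz\lesssim_N\|\mm\|_{L^2_{N+N_0}}
\end{equation}
for all $N\ge0$ and all continuous $\mm$ supported in $[-1,1]$. Suppose in addition that
\begin{equation}\label{eq:L1}
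\sup_{r>0}\|\mm(r^2\opL)\|_{L^1\to L^1}\lesssim_s\|\mm\|_{L^2_s}
\end{equation}
for all $s>1$ and all continuous $\mm$ supported in $[1/4,1]$. Then, for every $s>1$, the estimate in Theorem \ref{thm:main}\ref{en:l1} holds for continuous $\mm$, and those in Theorem \ref{thm:main}\ref{en:mh} hold for $\mm$ continuous on $(0,\infty)$.
\end{enumerate}

By \eqref{eq:compare}, fact \ref{en:geometry} applies with $D=\log_2\kappa$. It shows that $|B(z',r)|\simeq r^2V(r+|x'|)^{1/2}$, so the space is doubling, and that
\begin{equation}\label{eq:box}
|x-x'|\lesssim r,\qquad|y-y'|\lesssim r\,V(r+|x'|)^{1/2}\qquad\text{for }z\in B(z',r).
\end{equation}

The continuity requirement in \ref{en:abstract} is no restriction. Indeed, if $\mm$ vanishes almost everywhere, then so does each function $\xi\mapsto\mm(E_n(\xi^2))$, by \eqref{eq:HF}, and hence $\mm(\opL)=0$. A multiplier that is locally in $L^2_s$ can thus be replaced by its continuous representative. It only remains to verify \eqref{eq:diagonal} and \eqref{eq:L1}.

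\subsection{The on-diagonal bound}
Insert the identity
\[
e^{-2r^2\lambda}=2\int_0^\infty e^{-2t}\,\chr_{[0,1]}(r^2\lambda/t)\,dt,\qquad\lambda\ge0,
\]
into \eqref{eq:plancherel}, and apply \eqref{eq:unweighted} with $r/\sqrt t$ in place of $r$. By the doubling property,
\[
\int_{\RR^2}|\Kern_{e^{-r^2\opL}}(z,z')|^2\,dz\lesssim\int_0^\infty\frac{e^{-2t}\,dt}{|B(z',r/\sqrt t)|}\lesssim\frac1{|B(z',r)|}.
\]
This is \eqref{eq:diagonal}. Hence \eqref{eq:offdiagonal} and \eqref{eq:crude} are available.

\subsection{The \texorpdfstring{$L^1$}{L1} estimate}
Let $s>1$. Since \eqref{eq:L1} involves all $r>0$, after a dilation we may take $\mm$ supported in $[1/8,1/2]$, with $\|\mm\|_{L^2_s}=1$. Choose $\gamma\in(0,1/2)$ so close to $1/2$ that $\epsilon=(1+D/2)(1/2-\gamma)$ satisfies
\[
s_0:=(1+\epsilon)(1/2+\epsilon)+1/2<s.
\]
From here on, constants may also depend on $s$.

Take an inhomogeneous Littlewood--Paley decomposition of $\mm$, and multiply each piece by a fixed function in $C_c^\infty((1/16,1))$ that equals $1$ on $[1/8,1/2]$. This gives a uniformly convergent series $\mm=\sum_{k\ge0}\mm_k$ of smooth functions supported in $[1/16,1]$, with
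\[
\|\mm_k\|_{L^2_\beta}\lesssim_\beta2^{k(\beta-s)}\qquad\text{for all }\beta\ge0.
\]
For $\mm_k$ and $\sigma=1/(2\gamma)>1$, the right-hand side of \eqref{eq:weighted} is therefore $\lesssim2^{k(1/2-s)}$.

Let $r>0$, $R\ge1$ and $v=V(r+|x'|)^{1/2}$. By \eqref{eq:box} and \eqref{eq:compare}, on $B(z',Rr)$ we have $|x-x'|\lesssim Rr$ and $|y-y'|\lesssim R^{1+D/2}rv$. Consequently
\[
\frac1{r^2v}\int_{B(z',Rr)}\Bigl|\frac{y-y'}{rv}\Bigr|^{-2\gamma}dz\lesssim R^{1+(1+D/2)(1-2\gamma)}=R^{1+2\epsilon}.
\]
We use the Cauchy--Schwarz inequality and \eqref{eq:weighted} on this ball, and \eqref{eq:crude} on its complement. For almost every $z'$, this gives
\[
\int_{\RR^2}|\Kern_{\mm_k(r^2\opL)}(z,z')|\,dz\lesssim_NR^{1/2+\epsilon}\,2^{k(1/2-s)}+R^{-N}\,2^{k(N+N_0-s)}.
\]
With $R=2^{k(1+\epsilon)}$ and $N=N_0/\epsilon$, we conclude that
\[
\sup_{r>0}\|\mm_k(r^2\opL)\|_{L^1\to L^1}\lesssim2^{k(s_0-s)}+2^{-ks}.
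\]
Summing over $k\ge0$ proves \eqref{eq:L1}, and with it Theorem \ref{thm:main}.\qed

\end{document}
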